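\documentclass{amsart}

\usepackage{mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{problem}{Problem}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\re}{Re}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Poi}{\mathcal{P}}

\begin{document}
\title{Maximal norm Hankel operators and Runge's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a bounded analytic function whose modulus on the unit circle is continuous and nonconstant. Brevig and Seip proved that the Hankel operator $\mathbf{H}_\varphi$ has norm $\|\varphi\|_\infty$ exactly when $|\varphi|$ attains its maximum on the spectrum of the inner factor of $\varphi$. We give a short proof that needs neither conjugate functions nor Helson--Szeg\H{o} weights. One direction is the known test on reproducing kernels, and the other is a single application of Runge's theorem. We also shorten the proofs of their criteria for discontinuous moduli. As a separate complement, we deduce from the corona theorem that reproducing kernels detect maximal norm for every bounded analytic symbol.
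\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to give a simpler proof of a theorem of Brevig and Seip \cite{BS} on Hankel operators whose norm is as large as the symbol allows. Let $m$ be normalized Lebesgue measure on the boundary $\T$ of the unit disc $\D$, let $H^p$ be the usual Hardy spaces, and put $H^\infty_0 \coloneqq zH^\infty$. With $\overline{P}$ the orthogonal projection of $L^2$ onto $\overline{H^2}$, a function $\varphi$ in $H^\infty$ defines the Hankel operator
\[\mathbf{H}_\varphi g \coloneqq \overline{P}(\overline{\varphi}g), \qquad g \in H^2.\]
The functions $k_w(z) \coloneqq \sqrt{1-|w|^2}/(1-\overline{w}z)$ are unit vectors in $H^2$, and $\overline{P}(fg)=0$ whenever $f$ is in $H^\infty_0$ and $g$ is in $H^2$. Hence
\begin{equation}\label{eq:chain}
	\sup_{w\in\D}\|\mathbf{H}_\varphi k_w\|_2 \leq \|\mathbf{H}_\varphi\| \leq \inf_{f\in H^\infty_0}\|\varphi-\overline{f}\|_\infty \leq \|\varphi\|_\infty.
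\end{equation}
In the terminology of \cite{BS}, the operator has \emph{maximal norm} if $\|\mathbf{H}_\varphi\|=\|\varphi\|_\infty$, and the symbol is \emph{saturated} if the last inequality in \eqref{eq:chain} is an equality. The two notions agree by Nehari's theorem \cite{Nehari}. We will not need that theorem, since in each case we show either that all four quantities in \eqref{eq:chain} coincide or that the last inequality is strict.

Write $\varphi=\Phi I$ with $\Phi$ outer and $I$ inner. The \emph{spectrum} $\sigma(I)$ is the closed set of points of $\T$ that are limits of zeros of $I$ or lie in the support of its singular measure. For $0<\delta\leq1$, put
\[L_\varphi^+(\delta) \coloneqq \{\zeta\in\T \,:\, |\varphi(\zeta)|\geq\delta\|\varphi\|_\infty\} \qquad\text{and}\qquad L_\varphi^-(\delta) \coloneqq \T\setminus L_\varphi^+(\delta).\]
When $|\varphi|$ agrees almost everywhere with a continuous function, these sets are formed using that function. The main theorem is the following.

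\begin{theorem}[{Brevig and Seip \cite[Thm.~3]{BS}}]\label{thm:cont}
	Let $\varphi=\Phi I$ in $H^\infty$ have continuous and nonconstant modulus on $\T$. Then $\varphi$ is saturated if and only if $L_\varphi^+(1)$ meets $\sigma(I)$.
\end{theorem}

The original proof of the ``if'' part corrects an argument by means of a conjugate function and then continues an $H^1$ function analytically across an arc. A quicker route is implicit in the work of Dyakonov \cite[Cor.~2.6]{D25}, \cite{D26}, who treats outer factors in the disc algebra: one tests on the kernels $k_w$, using an identity of Bonsall \cite{Bonsall}. We follow that route and claim no novelty for it.

Our contribution is to the ``only if'' part, for which \cite{D26} still relies on \cite{BS}. The task is to find $f$ in $H^\infty_0$ such that $\varphi f$ has positive real part where $|\varphi|$ is nearly maximal. Brevig and Seip truncate $\log|\varphi|$ at a level tending to $-\infty$ and estimate the conjugate function of the remainder, which shows that $|\varphi|$ is what they call an apical Helson--Szeg\H{o} weight. They then cancel the argument of $zI$ by a separate construction, involving a smooth extension and another conjugate function. From their proof we keep the formulation of the task and the idea of dividing out an invertible part of $\Phi$. The observation that replaces the rest is that nothing has to be estimated. After one division, at a fixed level, all that remains of $z\varphi$ is analytic and zero-free near $L_\varphi^+(1)$, and Runge's theorem supplies an approximate inverse.

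The longest proof in \cite{BS} concerns a discontinuous modulus and uses Muckenhoupt weights, the weak-type inequality, and a dyadic decomposition. The kernel test and the intermediate value theorem give a stronger result in a few lines. Let $\Gamma(\vartheta)$ be the arc $\{e^{i\theta} : |\theta|\leq\vartheta\}$.

\begin{theorem}\label{thm:jump}
	Let $\varphi$ be in $H^\infty$. Assume that every arc $\Gamma(\vartheta)$ with $\vartheta>0$ meets both $L_\varphi^+(1)$ and $L_\varphi^-(1)$ in sets of positive measure, and that
	\begin{equation}\label{eq:limit}
		\lim_{\vartheta\to0^+}\esssup_{\Gamma(\vartheta)\cap L_\varphi^-(1)}|\varphi|=0.
	\end{equation}
	Then $\varphi$ is saturated.
\end{theorem}

This contains \cite[Thm.~6]{BS}, where the two sets are required to fill fixed proportions of a sequence of arcs shrinking to $1$.

Our last result says that the kernel test never misses a saturated function. It depends on the corona theorem, and it plays no part in the proofs of Theorems~\ref{thm:cont} and~\ref{thm:jump}.

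\begin{theorem}\label{thm:all}
	A function $\varphi$ in $H^\infty$ is saturated if and only if
	\[\sup_{w\in\D}\|\mathbf{H}_\varphi k_w\|_2=\|\varphi\|_\infty.\]
\end{theorem}

The ``if'' part is immediate from \eqref{eq:chain}. The converse is obtained in \cite{D26}, as a consequence of Theorem~\ref{thm:cont}, when $\Phi$ is in the disc algebra. The criterion is akin to the one in Vol'berg's theorem \cite{Volberg} on equivalent weighted norms on model spaces.

All three theorems are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:remarks} we recover the two general results from which Theorem~\ref{thm:cont} is derived in \cite{BS}, and we answer the first problem posed there.

\section{Proofs}\label{sec:proofs}
The case $\varphi=0$ being trivial, we assume from now on that $\|\varphi\|_\infty=1$. We write $\Poi[u](w) \coloneqq \int_\T u|k_w|^2\,dm$ for the Poisson integral of $u$. Besides the canonical factorization
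\begin{equation}\label{eq:fact}
	\varphi(z)=I(z)\exp\left(\int_\T\frac{\xi+z}{\xi-z}\log|\varphi(\xi)|\,dm(\xi)\right),
\end{equation}
the proof of Theorem~\ref{thm:cont} uses two textbook facts.
\begin{enumerate}
	\item[(a)] An inner function $I$ extends analytically across $\T\setminus\sigma(I)$ and has modulus $1$ there, while $\liminf_{w\to\zeta}|I(w)|=0$ for every $\zeta$ in $\sigma(I)$. See \cite[Sec.~II.6]{Garnett}.
	\item[(b)] Runge's theorem \cite[Thm.~13.7]{Rudin}: if $K$ is compact and $\mathbb{C}\setminus K$ is connected, then every function analytic near $K$ is a uniform limit on $K$ of polynomials. This applies to any closed proper subset $K$ of $\T$.
\end{enumerate}

We begin with one elementary lemma for each end of \eqref{eq:chain}. The first is Bonsall's identity \cite{Bonsall}. The second is the standard perturbation argument of uniform approximation, which also concludes the proof of \cite[Thm.~5]{BS}.

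\begin{lemma}\label{lem:kernel}
	For every $w$ in $\D$, we have $\|\mathbf{H}_\varphi k_w\|_2^2=\Poi[|\varphi|^2](w)-|w\varphi(w)|^2$.
\end{lemma}
\begin{proof}
	The orthogonal complement of $\overline{H^2}$ is $zH^2$. For $g$ in $H^2$ we have $\langle zg,\overline{\varphi}k_w\rangle=w\varphi(w)\langle g,k_w\rangle$, so the projection of $\overline{\varphi}k_w$ onto $zH^2$ has norm $|w\varphi(w)|$. Now use the Pythagorean theorem.
\end{proof}

\begin{lemma}\label{lem:perturb}
	If there are $f$ in $H^\infty_0$, $a>0$, and $0<\delta<1$ such that $\re(\varphi f)\geq a$ almost everywhere on $L_\varphi^+(\delta)$, then $\varphi$ is not saturated.
\end{lemma}
\begin{proof}
	For $t>0$ we have $|\varphi-t\overline{f}|^2\leq1-2at+t^2\|f\|_\infty^2$ on $L_\varphi^+(\delta)$ and $|\varphi-t\overline{f}|\leq\delta+t\|f\|_\infty$ on $L_\varphi^-(\delta)$. Both bounds are less than $1$ when $t$ is small.
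\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
	Put $K \coloneqq L_\varphi^+(1)$. Suppose first that $K\cap\sigma(I)$ contains a point $\zeta$. By (a), there are points $w_n\to\zeta$ in $\D$ with $|\varphi(w_n)|\leq|I(w_n)|\to0$. By continuity, $\Poi[|\varphi|^2](w_n)\to|\varphi(\zeta)|^2=1$. Lemma~\ref{lem:kernel} gives $\|\mathbf{H}_\varphi k_{w_n}\|_2\to1$, so $\varphi$ is saturated by \eqref{eq:chain}.

	Suppose next that $K\cap\sigma(I)$ is empty. Let $E \coloneqq \{\zeta\in\T : |\varphi(\zeta)|\leq1/2\}$ and
	\[F(z) \coloneqq \exp\left(-\int_{\T\setminus E}\frac{\xi+z}{\xi-z}\log|\varphi(\xi)|\,dm(\xi)\right).\]
	Then $|F|\leq2$ in $\D$, and \eqref{eq:fact} shows that
	\[q(z) \coloneqq z\varphi(z)F(z)=zI(z)\exp\left(\int_E\frac{\xi+z}{\xi-z}\log|\varphi(\xi)|\,dm(\xi)\right).\]
	The closed sets $\sigma(I)$ and $E$ do not meet $K$, so the right-hand side is analytic and zero-free near $K$. Moreover, $K\neq\T$ since $|\varphi|$ is nonconstant. Applying Runge's theorem to $2/q$, we get a polynomial $p$ with $\re(pq)>1$ on $K$. This inequality persists on a neighborhood of $K$, which by compactness contains $L_\varphi^+(\delta)$ for some $0<\delta<1$. The function $f \coloneqq zpF$ is in $H^\infty_0$ and satisfies $\varphi f=pq$. By Lemma~\ref{lem:perturb}, $\varphi$ is not saturated.
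\end{proof}

For Theorem~\ref{thm:jump}, we test at points from which $L_\varphi^-(1)$ has a small but fixed harmonic measure.

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
	Put $E \coloneqq L_\varphi^-(1)$ and fix $0<t<1$. By Fatou's theorem and the first assumption, $\Poi[\chi_E]$ takes values arbitrarily close to $0$ and to $1$ in each of the convex sets $\{w\in\D : |w-1|<1/n\}$. Hence there are points $w_n\to1$ with $\Poi[\chi_E](w_n)=t$. Since $|\varphi|=1$ almost everywhere off $E$, we have $\Poi[|\varphi|^2](w_n)\geq1-t$.

	Given $0<\eta<1$, use \eqref{eq:limit} to choose $\vartheta$ with $|\varphi|\leq\eta$ almost everywhere on $E\cap\Gamma(\vartheta)$. As $\log|\varphi|\leq0$ and $w_n\to1$, it follows from \eqref{eq:fact} that
	\[\log|\varphi(w_n)|\leq(\log\eta)\,\Poi[\chi_{E\cap\Gamma(\vartheta)}](w_n)\longrightarrow t\log\eta.\]
	Since $\eta$ is arbitrary, $\varphi(w_n)\to0$. Lemma~\ref{lem:kernel} now gives $\sup_w\|\mathbf{H}_\varphi k_w\|_2^2\geq1-t$, and we let $t\to0$.
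\end{proof}

For Theorem~\ref{thm:all}, the role of Runge's theorem is taken over by Carleson's corona theorem \cite{Carleson}: if $f_1$ and $f_2$ are in $H^\infty$ and $\inf_\D(|f_1|+|f_2|)>0$, then $f_1g_1+f_2g_2=1$ for some $g_1$ and $g_2$ in $H^\infty$. We use it to locate a spectrum, in the manner of Fuhrmann \cite{Fuhrmann}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
	Assume that $\sup_w\|\mathbf{H}_\varphi k_w\|_2<1$. We must show that $\varphi$ is not saturated. Put $\psi \coloneqq z\varphi$, and put $\rho \coloneqq 1-|\varphi|^2$ on $\T$. By Lemma~\ref{lem:kernel}, there is $0<c<1$ such that $\Poi[\rho]+|\psi|^2\geq4c$ in $\D$. Let $G$ be the outer function with $|G|=e^{-\Poi[\rho]}$ in $\D$, and note that $G$ and $1/G$ are bounded. At each point of $\D$, either $|\psi|^2\geq c$ or $|G|\leq e^{-3c}$. Therefore
	\[\inf_\D\big(|\psi|+|G-\lambda|\big)>0 \qquad\text{whenever } |\lambda|>e^{-3c}.\]
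	Let $J$ be the norm closure of $\psi H^\infty$, which is a proper ideal since $\psi(0)=0$. By the corona theorem, $G+J$ has spectral radius at most $e^{-3c}$ in the Banach algebra $H^\infty/J$. The spectral radius formula then provides $n\geq1$ and $h$ in $H^\infty$ with $\|G^n-\psi h\|_\infty\leq e^{-2cn}$. The function $f \coloneqq zhG^{-n}$ is in $H^\infty_0$, and
	\[|1-\varphi f|=e^{n\rho}\,|G^n-\psi h|\leq e^{-cn}<1\]
	almost everywhere on $\{\rho\leq c\}=L_\varphi^+(\sqrt{1-c})$. Lemma~\ref{lem:perturb} completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
The proof of Theorem~\ref{thm:cont} bypasses Theorems~4 and~5 of \cite{BS}, but it adapts easily to give both. The former states that $\varphi$ is saturated if the interior of $L_\varphi^+(\delta)$ meets $\sigma(I)$ for every $0<\delta<1$. Indeed, let $w_n$ tend to a point of this intersection with $I(w_n)\to0$. Then $\liminf_n\Poi[|\varphi|^2](w_n)\geq\delta^2$, and so $\|\mathbf{H}_\varphi\|\geq\delta$ by Lemma~\ref{lem:kernel}.

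The latter states that $\varphi$ is not saturated if, for some $0<\delta<1$, the interior $U$ of $L_\varphi^-(\delta)$ is nonempty and contains $\sigma(I)$, and $\log|\varphi|=u+v$ with $u$ in $L^\infty$, $v$ in $L^1$, and conjugate function satisfying $|\tilde{v}|\leq\beta<\pi/2$ almost everywhere on $L_\varphi^+(\delta)$. To see this, take by Runge's theorem a polynomial $p$ with $|zpI-1|\leq\frac12\cos\beta$ on $\T\setminus U$, and put $f \coloneqq zp\,e^{-u-i\tilde{u}}$. Then $\varphi f=zpI\,e^{v+i\tilde{v}}$, so
\[\re(\varphi f)\geq\tfrac12e^v\cos\beta\geq\tfrac12\delta e^{-\|u\|_\infty}\cos\beta\]
almost everywhere on $L_\varphi^+(\delta)$, and Lemma~\ref{lem:perturb} applies.

We turn to Theorem~\ref{thm:all}. Together with Lemma~\ref{lem:kernel}, it shows that a nonconstant $\varphi$ of norm $1$ is saturated if and only if there are points $w_n$ in $\D$ with
\begin{equation}\label{eq:G}
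	\Poi[|\varphi|^2](w_n)\to1 \qquad\text{and}\qquad \varphi(w_n)\to0.
\end{equation}
The factor $w$ in Lemma~\ref{lem:kernel} may be dropped here. If $|\varphi|$ is nonconstant, the first condition forces $|w_n|\to1$. Otherwise $\varphi$ is a nonconstant inner function, so that $\inf_\D|\varphi|=0$ and \eqref{eq:G} can always be met.

Functions satisfying \eqref{eq:G} are called $G$-extremal in \cite{D25}. Thus a nonconstant function in $H^\infty$ is saturated precisely when it is $G$-extremal. For outer functions, the second condition in \eqref{eq:G} reads $\Poi[\log|\varphi|](w_n)\to-\infty$, as in \cite[Thm.~2.4]{D25}. This describes the saturated outer functions in terms of their moduli and answers Problem~1 of \cite{BS}.

Because it passes through the spectral radius formula, our proof of Theorem~\ref{thm:all} gives no rate. We leave the quantitative question open.

\begin{problem}
	For $\varphi$ of norm $1$ in $H^\infty$, find the sharp lower bound for $1-\|\mathbf{H}_\varphi\|$ in terms of $1-\sup_{w\in\D}\|\mathbf{H}_\varphi k_w\|_2$.
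\end{problem}

\end{document}
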